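# A Sharp Law for the Suppression of Collective Polariton Chemistry by Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove sharp bounds on how much collective strong coupling can change the photochemistry of a disordered molecular ensemble. They hold in the large-$N$, weak-excitation limit, for any pulse, temperature and number of vibrational modes. For Gaussian disorder of width $\sigma$, the small parameter is the ratio of the vibronic linewidth to $\sigma$, and the coupling enters only through the logarithm of the cooperativity. For a vibronic band of width $W$, shifting the quantum yield by $\delta$ with complete absorption requires a cooperativity of at least $\exp[8(\sigma/W)^2\operatorname{artanh}^2\delta]$. This threshold is attained to within a factor $\exp(W^2/8\sigma^2)$. For broadband excitation of a resonant cavity, we obtain a bound that is uniform in the Rabi splitting. The criterion $2\sigma>g\sqrt N$ for suppression is therefore not necessary, and we show that it is not sufficient. For Lorentzian disorder, we find the exact largest yield change that any cavity can produce.

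## I. Introduction

When $N$ molecules couple collectively to a cavity mode, the resulting polaritons can alter photochemical reactions [1–3]. For large $N$ and weak excitation, the dynamics reduces to that of a few effective molecules [4], and the optical response is fixed by the bare susceptibility [5]. Schwennicke *et al.* showed that the cavity then acts as a filter: a shaped pulse reproduces its effect on the bare molecules [6]. This equivalence does not say how large the effect can be.

Disorder is believed to make it small. Pérez-Sánchez, Mellini, Giebink and Yuen-Zhou introduced the d-CUT-E method and applied it to a molecule with one vibrational mode [7]. They found numerically that the broadband yield, corrected for leakage, returns to its bare value once $2\sigma>g\sqrt N$, while narrowband pulses still change it. Dutta *et al.* reached a related conclusion from experiments and atomistic simulations [8]. Later studies have examined the coupling needed to delocalize disordered polaritons [9,10] and the number of molecules needed to reach the large-$N$ limit [11]. To our knowledge, none of these works bounds the change in yield for a general molecule. Here we derive such bounds and determine when they are attained.

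We show that (1) for any pulse, the excited molecules are close to bare Franck–Condon (FC) wavepackets launched at random times, unless the cooperativity per absorbed photon is exponentially large in the squared ratio of disorder to vibronic linewidth; (2) for broadband excitation of a resonant cavity, a similar bound holds at every coupling strength; and (3) narrowband excitation attains the exponential threshold, including its prefactor when the disorder is large.

We build on several known ideas besides the filter picture. The final yield of a weak pulse depends only on its power spectrum [12]. The tails of the disorder distribution control polariton linewidths [13] and absorption [6]. Our comparison state treats the disorder as a broad energy reservoir, as in work on quantum reference frames [14]. The hyperbolic-tangent bound for bounded ratios is Kantorovich's inequality, also familiar from Hilbert's projective metric [15].

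## II. Method

We use the d-CUT-E model [7] with infinitely many disorder bins and an arbitrary molecule. Let $h$ be the Hamiltonian of the excited manifold, including all reactant and product surfaces and any vibrational bath. Let $\varphi$ be the normalized FC state. Disorder shifts all excited surfaces of a molecule by a common offset $\xi$ with density $\rho(\xi)$. Unless stated otherwise, $\rho$ is a centered Gaussian of variance $\sigma^2$.

We set $\hbar=1$ and $\Omega=g\sqrt N$, and choose the frequency origin so that $\langle\varphi|h|\varphi\rangle=0$. The photon amplitude $c$ and the molecular amplitudes $\psi_\xi$ obey (Appendix A)

$$
\begin{aligned}
i\dot c&=(\Delta-i\kappa/2)\,c+\Omega\int d\xi\,\sqrt{\rho(\xi)}\,\langle\varphi|\psi_\xi\rangle+\sqrt\kappa\,f(t),\\
i\dot\psi_\xi&=(h+\xi)\,\psi_\xi+\Omega\sqrt{\rho(\xi)}\;c\,\varphi .
\end{aligned}\tag{1}
$$

Here $\Delta$ is the cavity detuning, $\kappa>0$ is the leakage rate, and $f$ is the incident pulse. The molecules start unexcited, and the light is normalized by $|c(0)|^2+\int_0^\infty|f|^2dt=1$.

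The excited-state density operator, the absorbed fraction, the integrated leakage and the collective cooperativity are

$$
R=\int d\xi\,|\psi_\xi\rangle\langle\psi_\xi|,\qquad P=\operatorname{tr}R,\qquad L=\kappa\int_0^t|c|^2ds,\qquad C=\frac{2\pi\Omega^2\rho_{\max}}{\kappa}.\tag{2}
$$

For Gaussian disorder, $C=\sqrt{2\pi}\,\Omega^2/(\sigma\kappa)$.

The molecule enters our bounds only through its FC lineshape $\mu$, the distribution of the eigenvalues $E$ of $h$ in the state $\varphi$. We denote its variance by $\lambda^2$ and use two measures of its width. If $\mu$ is confined to an interval, $W$ is the length of that interval. More generally, $\Lambda$ is any number such that

$$
K(\theta)\equiv\ln\int e^{\theta E}\mu(dE)\le\tfrac12\Lambda^2\theta^2\qquad\text{for }|\theta|\le\sqrt2/\Lambda .\tag{3}
$$

Necessarily $\Lambda\ge\lambda$, and a finite $\Lambda$ exists whenever the tails of $\mu$ decay at least exponentially. A Gaussian lineshape admits $\Lambda=\lambda$. Displaced harmonic modes with frequencies up to $\omega_{\max}$ admit $\Lambda=\max(1.2\lambda,\sqrt2\,\omega_{\max})$ at any temperature. This follows by applying $e^u-1-u\le0.72u^2$, valid for $|u|\le1$, to each term of their Poisson cumulant function.

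Outside the cavity, an impulsive pulse prepares $R_0(t)=e^{-iht}|\varphi\rangle\langle\varphi|e^{iht}$, whatever the disorder. A cavity can postpone the excitation without changing what follows. We therefore measure its chemical effect by

$$
D(t)=\inf_w\frac12\left\|\frac{R(t)}{P(t)}-\int w(ds)\,R_0(t-s)\right\|_1,\tag{4}
$$

where $w$ runs over probability distributions of launch times. For a suitable $w$, every product population per absorbed photon agrees with its delayed bare value to within $D$.

Let $\eta(E)\in[0,1]$ be the probability that a molecule with vibronic energy $E$ eventually becomes product. The bare quantum yield is $Y_0=\int\eta\,d\mu$. The yield in the cavity is $Y=\int\eta\,d\nu$, where $\nu$ is the final distribution of $E$ among the excited molecules. Every mixture in Eq. (4) has energy distribution $\mu$, so

$$
|Y-Y_0|\le D(\infty).\tag{5}
$$

## III. Results

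*Arbitrary excitation.*— Our central result applies to every pulse and every set of cavity parameters (Appendix B).

**Result 1.** At every time with $P>0$, including $t=\infty$,

$$
D\le\tanh\left[\frac{W}{4\sigma}\sqrt{2\ln\frac{CL}{P}}\right],\tag{6}
$$

$$
D\le\frac{\Lambda}{\sigma}\sqrt{\frac12+\ln\frac{CL}{P}} .\tag{7}
$$

Each bound applies when the corresponding width is finite. Moreover,

$$
1\le\frac{CL}{P}\le\frac{C}{C_0(P)},\qquad C_0(P)=\frac{1-\sqrt{1-P}}{1+\sqrt{1-P}}\ge\frac P4 .\tag{8}
$$

The mechanism is that light selects only the total energy $x=E+\xi$. Absorption at $x$ reweights the FC lineshape by $\rho(x-E)$, which is approximately proportional to $e^{xE/\sigma^2}$. A substantial change requires $|x|\sim\sigma^2/\lambda$, where absorption is weaker by a factor of about $e^{-\sigma^2/2\lambda^2}$. The cooperativity must compensate for this factor.

Equations (6) and (7) also hold in multimode cavities. Spectator modes, which do not couple to the reactive coordinates, can be omitted from $W$ and $\Lambda$ (Appendix B).

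*Broadband excitation.*— We now take $c(0)=1$ and $f=0$, as in Ref. [7], and write $M^2=\sigma^2+\lambda^2+\Delta^2+\kappa^2/4$. The absorbed fraction can then be eliminated from the bound (Appendix C).

**Result 2.** For all cavity parameters,

$$
D(\infty)\le\frac\Lambda\sigma\left[\frac12+\ln\frac{\sqrt{2\pi}\,(M+C\kappa/2)^2}{\sigma\kappa}\right]^{1/2}.\tag{9}
$$

If $\kappa\le\sigma$ and $|\Delta|\le\sigma$, then for **every** $\Omega>0$,

$$
D(\infty)\le\frac\Lambda\sigma\sqrt{43+4\ln(\sigma/\kappa)} .\tag{10}
$$

We have not optimized the numerical constants in Eq. (10). It shows that the yield returns to its bare value when $\sigma^2\gg\Lambda^2[1+\ln(\sigma/\kappa)]$, however well resolved the polaritons are. Polaron decoupling [2,3] can then delay the reaction and reduce $P$, but it barely affects the fate of an absorbed photon.

Conversely, $2\sigma>\Omega$ does not guarantee suppression. At any fixed $\Omega$, $\sigma$ and $\kappa$, there are molecules with $W\gg\sigma$ for which broadband excitation raises the yield from $1/2$ to nearly $1$ (Appendix C).

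The logarithm in Eq. (10) is necessary. To see this, define the yield of an exponentially tilted lineshape,

$$
Y_\theta=e^{-K(\theta)}\int\eta(E)\,e^{\theta E}\mu(dE).\tag{11}
$$

**Result 3.** Fix a molecule with $K$ finite everywhere, and fix $\theta,\theta_\kappa>0$. Let $\sigma\to\infty$ with $\Delta=0$, $\Omega=\theta\sigma^2$ and $\kappa=\sigma e^{-\sigma^2\theta_\kappa^2/2}$. Then

$$
Y\to\begin{cases}\tfrac12\,(Y_\theta+Y_{-\theta}),&\theta<\theta_\kappa,\\[2pt] Y_0,&\theta>\theta_\kappa.\end{cases}\tag{12}
$$

Consider two vibronic lines of unequal weight, only one of which is reactive. The first limit approaches $1/2$ as $\theta W$ grows, and so differs from $Y_0$. Changes of order one thus occur when $\ln(\sigma/\kappa)$ is of order $\sigma^2/\Lambda^2$. They vanish again when $\Omega$ exceeds $\sigma\sqrt{2\ln(\sigma/\kappa)}$, because light at the polariton frequencies then leaks out before it is absorbed.

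Reference [7] also uses superpositions of the photon and the bright state $\sqrt\rho\,\varphi$ as initial states. For all such states, at all times, and even for $\kappa=0$, we obtain

$$
PD^2\le\frac{\Lambda^2}{2\sigma^2}\left[P+\frac{(M+2\Omega)^2}{\sigma^2}\right].\tag{13}
$$

*Narrowband excitation.*— Pumping a polariton in the tail of the band shows that Eq. (6) is sharp (Appendix D). Fix $W$, $\sigma$, $P\in(0,1]$ and $\delta\in(0,1)$. Call a cooperativity sufficient if, for some molecule of width at most $W$ and some detuning, a sequence of pulses has absorbed fraction tending to $P$ and $|Y-Y_0|$ tending to at least $\delta$. Let $C_{\min}$ be the infimum of the sufficient cooperativities.

**Result 4.**

$$
0\le\ln\frac{C_{\min}}{C_0(P)}-\frac{8\sigma^2}{W^2}\operatorname{artanh}^2\delta\le\frac{W^2}{8\sigma^2}.\tag{14}
$$

For example, at $\sigma=3W$, a yield change of $0.5$ with complete absorption requires $C\approx2.7\times10^9$. The two bounds fix this value to within 2%.

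The optimum can also be found for an individual molecule.

**Result 5.** Fix a molecule with $K$ finite everywhere, $\theta_*>0$ and $P_0\in(0,1)$. Take the supremum over all cavities with $C\le e^{\sigma^2\theta_*^2/2}$ and all pulses with $P\ge P_0$. Then

$$
\lim_{\sigma\to\infty}\sup Y=\max_{|\theta|\le\theta_*}Y_\theta .\tag{15}
$$

No combination of cavity design and pulse shaping asymptotically improves on a tilt with $|\theta|\le\sqrt{2\ln C}/\sigma$. For a displaced oscillator of frequency $\omega_\nu$ at zero temperature, the tilt multiplies the Huang–Rhys factor by $e^{\theta\omega_\nu}$. The upper polariton has $\theta>0$, consistent with the vibrationally hotter states reported in Ref. [7].

*Other disorder distributions.*— Let $\rho$ be positive and continuous, with an integrable Fourier transform. Define $J=\sup_{|\xi-\xi'|\le W}\ln[\rho(\xi)/\rho(\xi')]$.

**Result 6.** Over all molecules of width at most $W$, all cavities and all pulses,

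$$
\sup D=\sup|Y-Y_0|=\tanh(J/4).\tag{16}
$$

Gaussian disorder has $J=\infty$, so it can be overcome at the cost given by Eq. (14). Lorentzian disorder of half-width $\gamma$ gives

$$
\sup|Y-Y_0|=\frac{W}{2\gamma+\sqrt{4\gamma^2+W^2}}<\frac{W}{4\gamma},\tag{17}
$$

which no cooperativity can exceed.

## IV. Summary

Disorder suppresses collective polariton chemistry by competing with the vibronic linewidth. For Gaussian disorder, the cooperativity needed to overcome it is exponential in the squared ratio of the two widths. For resonant broadband excitation, the suppression is uniform in the Rabi splitting. For Lorentzian disorder, it is uniform over all cavities and pulses.

These results concern Eq. (1), which takes $N\to\infty$ first and omits saturation, counter-rotating terms and intermolecular interactions. The bounds are small only when the disorder is several times the vibronic linewidth. In particular, they do not certify the simulations of Ref. [7] at $\lambda\approx\sigma/2$, where the outcome depends on the molecule.

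## Appendix A: Equations of motion in the large-$N$ limit

We follow Refs. [4,7] and include temperature by the thermofield construction [16]. Purify the thermal vibrational state of a molecule with a copy of its vibrational space, and call the resulting vector $\varphi$. Subtract the Hamiltonian of the copy from the ground- and excited-state Hamiltonians. The first then annihilates $\varphi$, and the second defines $h$.

In the first excitation manifold, consider the subspace in which every unexcited molecule is in $\varphi$. With Condon coupling in the rotating-wave approximation, the only way out of this subspace is emission by a molecule into a vibrational state orthogonal to $\varphi$. The final states for different molecules are orthogonal, so this term has norm at most $g$. By Duhamel's formula, dropping it changes the state by at most $gt=\Omega t/\sqrt N$.

What remains is Eq. (1) with the empirical distribution of offsets in place of $\rho$. Both $c$ and $R$ depend on that distribution only through its characteristic function on $[-t,t]$. They therefore converge as $N\to\infty$.

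## Appendix B: Bounds for arbitrary excitation

*Frequency representation.*— Integrating the second line of Eq. (1) gives

$$
\psi_\xi(t)=-i\sqrt{\rho(\xi)}\,e^{-i(h+\xi)t}a(h+\xi)\varphi,\qquad a(x)=\Omega\int_0^te^{ixs}c(s)\,ds .\tag{B1}
$$

Define the bare absorption band and its normalized height by

$$
S(x)=\int\rho(x-E)\,\mu(dE),\qquad q(x)=S(x)/\rho_{\max}\le1,
$$

and put $\ell(x)=-\ln q(x)$. Then $P=\int|a|^2S\,dx$, and $p=|a|^2S/P$ is the distribution of the absorbed energy $x$. We write $\langle\cdot\rangle$ for averages over $p$.

Plancherel's theorem gives $\int|a|^2dx=2\pi\Omega^2L/\kappa$. Hence

$$
\langle1/q\rangle=CL/P,\qquad\langle\ell\rangle\le\ln(CL/P),\tag{B2}
$$

where the second relation is Jensen's inequality.

Equation (1) also gives

$$
\frac{d}{dt}(|c|^2+P)=-\kappa|c|^2+2\sqrt\kappa\operatorname{Im}(c^*f).
$$

Integrating and applying Cauchy–Schwarz, we find $P+L\le|c(0)|^2+2\sqrt L\,\|f\|$. This is $(\sqrt L-\|f\|)^2\le1-P$, so $L\le(1+\sqrt{1-P})^2$. Together with $q\le1$, this proves Eq. (8).

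In particular, $c$ is square integrable. Thus $a$ converges in $L^2$ as $t\to\infty$, $e^{iht}Re^{-iht}$ converges in trace norm, and the arguments below include $t=\infty$. The final yield is

$$
Y=\langle y\rangle,\qquad y(x)=\frac1{S(x)}\int\eta(E)\,\rho(x-E)\,\mu(dE).\tag{B3}
$$

*Comparison state.*— Let $m(x)=\int\sqrt{\rho(x-E)}\,\mu(dE)$, $F=m^2/S$ and $b=am$. Consider two vectors in the joint space of the offset and the molecule,

$$
\Psi(\xi)=\sqrt{\rho(\xi)}\,a(h+\xi)\varphi,\qquad\Phi(\xi)=b(h+\xi)\varphi .
$$

The substitution $x=E+\xi$ gives $\|\Psi\|^2=P$ and $\|\Phi\|^2=\langle\Phi|\Psi\rangle=P\langle F\rangle$. The normalized vectors therefore have trace distance $\sqrt{1-\langle F\rangle}$.

Tracing $\Psi$ over $\xi$ gives $e^{iht}Re^{-iht}$. Writing $b(x)=\int e^{ixs}\check b(s)\,ds$ and using Plancherel's theorem in $\xi$, we find that $\Phi$ gives $2\pi\int|\check b(s)|^2R_0(-s)\,ds$. After normalization and evolution by $e^{-iht}$, this is a mixture of the form in Eq. (4). The partial trace cannot increase the trace distance, so for any $\rho$,

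$$
D^2\le\langle1-F\rangle .\tag{B4}
$$

*Bounded lineshapes.*— Fix $x$, and let $X=\sqrt{\rho(x-E)/\rho_{\max}}$ with $E$ distributed according to $\mu$. Then $\mathbb EX^2=q$ and $\sqrt F=\mathbb EX/\sqrt q$. If $X_-\le X\le X_+$, the inequality $\mathbb E[(X_+-X)(X-X_-)]\ge0$ gives

$$
\sqrt F\ge\frac{\sqrt q+X_+X_-/\sqrt q}{X_++X_-}.\tag{B5}
$$

For Gaussian disorder, $|x-E|/\sigma$ lies in an interval $[z_-,z_+]\subset[0,\infty)$ of length at most $W/\sigma$. We may take $X_\pm=e^{-z_\mp^2/4}$. Put $z=\sqrt{2\ell}$, which lies in the same interval, and define $U=(z_+^2-z^2)/8$ and $V=(z^2-z_-^2)/8$. Equation (B5) becomes

$$
\sqrt F\ge\frac{\cosh(U-V)}{\cosh(U+V)}=\frac{1-\tanh U\tanh V}{1+\tanh U\tanh V}.
$$

Direct expansion shows that

$$
64UV=(z_+-z_-)^2z^2-(z^2-z_+z_-)^2\le(Wz/\sigma)^2 .
$$

The function $\ln\tanh u$ is concave in $\ln u$, since its derivative with respect to $\ln u$ is the decreasing function $2u/\sinh2u$. Therefore

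$$
\tanh U\tanh V\le\tanh^2\sqrt{UV}\le\tanh^2(Wz/8\sigma).
$$

It follows that $\sqrt F\ge\operatorname{sech}(Wz/4\sigma)$, or

$$
1-F\le\tanh^2\!\big(W\sqrt{2\ell}/4\sigma\big).
$$

The right side is increasing and concave in $\ell$, because $\tanh u\operatorname{sech}^2u/u$ is positive and decreasing. Equations (B2) and (B4) now give Eq. (6).

*Unbounded lineshapes.*— Jensen's inequality gives $(\mathbb EX)^2\ge e^{-(x^2+\lambda^2)/2\sigma^2}$. Hence

$$
\ell\le\frac{x^2+\lambda^2}{2\sigma^2},\qquad1-F\le-\ln F\le\frac{x^2+\lambda^2}{2\sigma^2}-\ell .\tag{B6}
$$

For every real $\theta$ we have $-(x-E)^2/2\sigma^2\le\sigma^2\theta^2/2-\theta(x-E)$. Exponentiating and averaging gives

$$
\ell\ge\theta x-\sigma^2\theta^2/2-K(\theta).\tag{B7}
$$

If $|x|\le\sqrt2(\sigma^2+\Lambda^2)/\Lambda$, choose $\theta=x/(\sigma^2+\Lambda^2)$. Equation (3) then gives $x^2\le2(\sigma^2+\Lambda^2)\ell$, and Eq. (B6) gives

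$$
1-F\le\frac{\Lambda^2}{\sigma^2}\left(\ell+\frac12\right).\tag{B8}
$$

For larger $|x|$, choose $\theta=\sqrt2\operatorname{sgn}(x)/\Lambda$. Then $\ell>\sigma^2/\Lambda^2$, so Eq. (B8) holds because its right side exceeds one. Averaging proves Eq. (7).

*Two consequences.*— Suppose that $K$ is finite everywhere. Equation (B7), together with Markov's inequality applied to Eq. (B2), gives for $\theta_1>0$

$$
\operatorname{Prob}\big(|x|>\sigma^2\theta_1\big)\le\frac{CL}{P}\,e^{-\sigma^2\theta_1^2/2+\max K(\pm\theta_1)} .\tag{B9}
$$

Also, $\rho(\sigma^2\theta-E)\propto e^{\theta E-E^2/2\sigma^2}$ as a function of $E$. Dominated convergence gives

$$
y(\sigma^2\theta)\to Y_\theta\quad\text{as }\sigma\to\infty,\text{ uniformly for bounded }\theta .\tag{B10}
$$

*Spectators and multimode cavities.*— Suppose the molecules form classes $j$, each driven by its own field $\Omega c_j$, with $\sum_j\int|c_j|^2dt\le L/\kappa$. Define $P_j$ and $L_j$ for each class. The distance $D$ is convex in the state, and the bounds (6) and (7) are increasing and concave in the logarithm. Moreover,

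$$
\sum_j\frac{P_j}{P}\ln\frac{CL_j}{P_j}\le\ln\frac{CL}{P}.
$$

Both bounds therefore hold for the whole ensemble.

For a multimode cavity, the classes label positions and orientations. We take $\Omega$ to be the norm of the coupling matrix, $\kappa$ the smallest decay rate, and $L/\kappa$ the time-integrated photon number.

Spectators add a separate term to $h$ and a tensor factor to $\varphi$. Tracing them out produces classes labeled by their energy $\xi'$. Each class feels the field $c(t)e^{i\xi't}$, whose modulus is unchanged, so the same argument applies.

## Appendix C: Broadband excitation

Let a hat denote $\int_0^\infty dt\,e^{ixt}$. Eliminating $\psi_\xi$ from Eq. (1) gives the standard response [5,6]

$$
\hat c=G\,[\,ic(0)+\sqrt\kappa\hat f\,],\qquad G(x)=\frac1{x-\Delta+i\kappa/2-\Sigma(x)} .\tag{C1}
$$

Here $\Sigma=-i\Omega^2\hat u$ and $u(t)=\int S(x)e^{-ixt}dx$. Since $\operatorname{Im}\Sigma=-\pi\Omega^2S$, we have $|G|\le2/\kappa$. For Gaussian disorder, $u=e^{-\sigma^2t^2/2}\langle\varphi|e^{-iht}|\varphi\rangle$, so

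$$
|\Sigma|\le\sqrt{\pi/2}\;\Omega^2/\sigma=C\kappa/2 .
$$

*Proof of Eq. (9).*— For broadband excitation, $L\le1$ and $Pp=\Omega^2S|G|^2$. Jensen's and Minkowski's inequalities give

$$
P\ge\frac{\Omega^2}{\int S|G|^{-2}dx}\ge\frac{\Omega^2}{(M+C\kappa/2)^2}.\tag{C2}
$$

Substitution in Eq. (7) proves Eq. (9).

*Proof of Eq. (10).*— We may assume $\Lambda\le\sigma$, since the claim is otherwise trivial. Then $M\le1.81\sigma$. If $\Omega\le\sigma$, the bracket in Eq. (9) is at most $4+\ln(\sigma/\kappa)$, which suffices.

Now let $\Omega>\sigma$. Equation (C2) gives $\Omega^2P\ge\sigma^2/10$. Since $u(0)=1$ and $u'(0)=0$, two integrations by parts give

$$
\left|\frac{x\Sigma}{\Omega^2}-1\right|\le\frac1{|x|}\int_0^\infty|u''|\,dt\le\frac{2e^{-1/2}\sigma+2\lambda+\sqrt{\pi/2}\,\lambda^2/\sigma}{|x|}\le\frac{4.5\,\sigma}{|x|}.\tag{C3}
$$

For $|x|>9\sigma$, it follows that $|\Sigma|\ge\Omega^2/2|x|$. In the same range,

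$$
|\Sigma G|=|(x-\Delta+i\kappa/2)G-1|\le3|x|/\kappa .
$$

Thus $|G|\le6x^2/(\kappa\Omega^2)$, and

$$
p(x)\le\frac{360\,x^4S(x)}{\kappa^2\sigma^2}\qquad(|x|>9\sigma).
$$

This bound no longer contains $\Omega$.

Equation (B7) with $|\theta|=1/\sigma$ gives $q\le e^{1-|x|/\sigma}$. For $|x|\le9\sigma$, Eq. (B6) gives $\ell\le41$. Therefore

$$
\langle q^{-1/2}\rangle\le e^{41/2}+\frac{360\,e^{1/2}\rho_{\max}}{\kappa^2\sigma^2}\int x^4e^{-|x|/2\sigma}dx\le e^{41/2}+4\times10^5\,\frac{\sigma^2}{\kappa^2}\le e^{21}\frac{\sigma^2}{\kappa^2}.
$$

Hence $\langle\ell\rangle\le2\ln\langle q^{-1/2}\rangle\le42+4\ln(\sigma/\kappa)$. Equations (B4) and (B8) complete the proof.

*Failure of the criterion $2\sigma>\Omega$.*— Take two equally weighted lines at $\pm W/2$, with only the upper line reactive, and set $\Delta=W/2$. Their final populations are

$$
P_\pm=\tfrac12\Omega^2\int\rho(x\mp W/2)\,|G(x)|^2dx .
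$$

The bounds on $|G|$ and $|\Sigma|$ are independent of $W$. As $W\to\infty$, dominated convergence gives $P_-\to0$, while $P_+$ remains bounded away from zero. Thus $Y\to1$, although $Y_0=1/2$.

*Proof of Result 3.*— The function

$$
A(x)=-\frac1\pi\operatorname{Im}G(x)=Pp(x)\left[1+\frac1{Cq(x)}\right]
$$

is a probability density, with $\int A\,e^{-ixt}dx=c(t)$ for $t\ge0$. Comparing Eq. (1) with pure Rabi oscillation by Duhamel's formula gives

$$
|c(t)-\cos\Omega t|\le\big(\sqrt{\sigma^2+\lambda^2}+\kappa/2\big)\,t .
$$

Thus $c(s/\sigma^2)\to\cos\theta s$. By Lévy's continuity theorem, the distribution of $x/\sigma^2$ under $A$ converges to equal point masses at $\pm\theta$.

If $\theta<\theta_\kappa$, choose $\theta_1$ between them. We have $C=\sqrt{2\pi}\,\theta^2\sigma^2e^{\sigma^2\theta_\kappa^2/2}$, so Eq. (B6) implies $Cq\to\infty$ uniformly on $|x|\le\sigma^2\theta_1$. Hence $\int|Pp-A|\,dx\to0$. Equations (B3) and (B10) give the first limit.

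If $\theta>\theta_\kappa$, again choose $\theta_1$ between them. For large $\sigma$, Eq. (C2) gives $P\ge1/(10\theta^2\sigma^2)$. By Eq. (B9), the weight of $|x|>\sigma^2\theta_1$ tends to zero.

Fix $0<\epsilon<\theta_1$. On $\epsilon\sigma^2<|x|\le\theta_1\sigma^2$, Eq. (C3) gives

$$
|G|^{-1}\ge\sigma^2\big[\theta^2/\theta_1-\theta_1-o(1)\big],
$$

so $\Omega|G|$ is bounded there. The weight of this region is at most a constant times $P^{-1}\int_{|x|>\epsilon\sigma^2}S\,dx$. It tends to zero, because Chernoff's bound limits the integral to $2e^{-\sigma^2\epsilon^2/2+\max K(\pm\epsilon)}$. Hence $x/\sigma^2\to0$ in probability, and $Y\to Y_0$.

*Proof of Eq. (13).*— An initial bright amplitude $\beta$ adds $i\beta$ to $a(x)$ in Eq. (B1), and the derivation of Eq. (B4) is unchanged. Equations (B6) and (B7), with $\theta=x/\sigma^2$, give

$$
1-F\le\frac{\Lambda^2}{2\sigma^2}\left(1+\frac{x^2}{\sigma^2}\right).
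$$

When this $\theta$ is outside the range of Eq. (3), the right side exceeds one, so the inequality still holds.

Write the undriven Eq. (1) as $i\dot v=Hv$. The vector $Hv$ follows the same norm-decreasing evolution, so $\|Hv(t)\|\le\|Hv(0)\|\le M+\Omega$. Its molecular component is $(h+\xi)\psi_\xi+\Omega c\sqrt\rho\,\varphi$. Thus $P\langle x^2\rangle\le(M+2\Omega)^2$, which proves Eq. (13).

## Appendix D: Narrowband excitation

Take $c(0)=0$ and $f=T^{-1/2}e^{-ix_0t}$ for $0<t<T$. Set $\Delta=x_0-\operatorname{Re}\Sigma(x_0)$, which places a resonance of the coupled system at $x_0$. As $T\to\infty$, the Fejér kernel $|\hat f|^2/2\pi$ concentrates at $x_0$. Since $G$, $S$ and $y$ are bounded and continuous, Eqs. (C1) and (B3) give

$$
Y\to y(x_0),\qquad P\to\frac{4Cq(x_0)}{[1+Cq(x_0)]^2}.\tag{D1}
$$

Any prescribed limit $P$ is obtained by choosing $C=C_0(P)/q(x_0)$.

Now consider two lines, $E_1$ reactive and $E_2$ unreactive. Put $r^2=\rho(x_0-E_1)/\rho(x_0-E_2)$, and give the lines weights $1/(1+r)$ and $r/(1+r)$. Then

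$$
y(x_0)-Y_0=\frac{r-1}{r+1}=\tanh\frac{\ln r^2}{4},\qquad S(x_0)=\sqrt{\rho(x_0-E_1)\,\rho(x_0-E_2)} .\tag{D2}
$$

*Proof of Result 4.*— The lower bound follows from Eqs. (5), (6) and (8). For the upper bound, shift the frequency origin so that $E_{1,2}=\pm W/2$. Then $\ln r^2=x_0W/\sigma^2$ and

$$
-\ln q(x_0)=\frac{x_0^2}{2\sigma^2}+\frac{W^2}{8\sigma^2}.
$$

Choose $x_0=(4\sigma^2/W)\operatorname{artanh}\delta$. The yield change is $\delta$, and $C=C_0(P)/q(x_0)$ gives the upper bound in Eq. (14). The construction fixes only $C$, so it can be realized at any $\Omega$.

*Proof of Result 5.*— For $\theta_1>\theta_*$, Eqs. (8) and (B9) show that the weight of $|x|>\sigma^2\theta_1$ vanishes uniformly over admissible cavities and pulses. Equations (B3) and (B10) give $\limsup_{\sigma\to\infty}\sup Y\le\max_{|\theta|\le\theta_1}Y_\theta$. Now let $\theta_1$ decrease to $\theta_*$.

Conversely, take $|\theta|<\theta_*$, $x_0=\sigma^2\theta$ and $C=1/q(x_0)$. By Eq. (B6), this cooperativity is admissible for large $\sigma$. Long pulses give $P\to1$ and $Y\to y(x_0)$, which tends to $Y_\theta$. Continuity in $\theta$ completes the proof.

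*Proof of Result 6.*— We may take $X_+/X_-\le e^{J/2}$ in Eq. (B5). Its numerator is at least $2\sqrt{X_+X_-}$, so $\sqrt F\ge\operatorname{sech}(J/4)$. Equation (B4) gives $D\le\tanh(J/4)$. Equations (D1) and (D2), with $\ln r^2$ approaching $J$, show that $|Y-Y_0|$ approaches this value.

For a Lorentzian, the largest ratio is

$$
\max_x\frac{(x+W/2)^2+\gamma^2}{(x-W/2)^2+\gamma^2}=e^{2\operatorname{arsinh}(W/2\gamma)},
$$

attained at $x^2=\gamma^2+W^2/4$. Substituting $J=2\operatorname{arsinh}(W/2\gamma)$ gives Eq. (17).
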